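\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Quaternionic Second-Order Freeness by Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Redelmeier's theorem that independent symplectically invariant random matrices with second-order limit distributions are asymptotically quaternionic second-order free.

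One integration by parts determines the fluctuations of the real part of the trace. The quaternion-valued trace is then recovered by treating the scalar quaternions as one more family of matrices, which also explains the unequal coefficients in the covariance. No Weingarten function, topological expansion or concentration inequality is needed.
\end{abstract}

\section{Introduction}

Voiculescu \cite{V91} discovered that independent random matrices in general position become free as their size grows. Freeness determines the limiting means of normalized traces. The limiting covariances of unnormalized traces are determined by second-order freeness, a rule which depends on the symmetry class. It was found for unitarily invariant matrices in \cite{MS,MSS}, and for orthogonally invariant matrices in \cite{Rreal,MP}.

The symplectic case is due to Redelmeier \cite[Theorem~4.6]{R}. Write \(\tau\) for the limit of \(N^{-1}\E\Re\Tr\), and \(\phi_2\) for the limiting covariance of quaternion-valued traces. The central formula of that theorem concerns centred, cyclically alternating products of length \(p\geq2\). With subscripts read modulo \(p\), it is
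\begin{multline}
\label{eq:main}
\phi_2(x_1\cdots x_p,\,y_1\cdots y_p)
=\prod_{i=1}^p\tau(x_iy_{p+1-i})+\frac14\sum_{k=1}^{p-1}\prod_{i=1}^p\tau(x_iy_{p+1-k-i})\\
-\frac12\prod_{i=1}^p\tau(x_iy_i^*)+\frac14\sum_{k=1}^{p-1}\prod_{i=1}^p\tau(x_iy_{k+i}^*).
\end{multline}
The theorem also asserts that all mixed means and covariances converge, that the limits are free, and that the higher cumulants of traces tend to zero. The proof in \cite{R}, the only earlier one known to us, combines the topological expansion of \cite{Rtop}, estimates for cumulants of the Weingarten function \cite{CS}, bounds on Euler characteristics, and the theory of annular noncrossing permutations.

We prove all of these assertions, under the same hypotheses, from two observations. The first is that \(\Re\Tr\) is cyclic, although \(\Tr\) is not. Differentiating the invariance of one family gives an identity for \(\Re\Tr\), and this single identity yields moment bounds, freeness, the vanishing of higher cumulants, and the covariance. In that covariance each of the \(2p\) products in (\ref{eq:main}), called spoke diagrams, has weight \(\frac14\).

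The second is that the argument allows one family which is not invariant. We take this family to be the scalar quaternions. The imaginary components of \(\Tr(x_1\cdots x_p)\) are then, up to sign, the real traces of products with one more factor, and the same covariance formula applies to them. The extra factors can only be paired with each other, which singles out two spoke diagrams. As there are three imaginary units, their weights become
\[
1=\tfrac14+\tfrac34\qquad\text{and}\qquad-\tfrac12=\tfrac14-\tfrac34 .
\]

Identities of the kind we use are well known as Schwinger--Dyson or loop equations. Their connection with freeness, and the derivation behind our operator \(D\), go back to Voiculescu \cite{V99}; see \cite{PV,CGM} for matrix versions. The closest earlier arguments are those of Guionnet and Novak \cite{GN}, who treat all cumulants in unitary models with the help of concentration of measure, and of C\'ebron and Mingo \cite[Proposition~4.1]{CM}, whose formula is the orthogonal analogue of the case \(m=0\) of Proposition~\ref{prop:parts}. Deducing Gaussian limits from such identities is the idea of Stein's method; for traces on compact groups see \cite{F,DS} and \cite[Section~12]{D}. Allowing one non-invariant family is also familiar \cite{V91,MSS,MP}. Our contribution is the reduction of the quaternionic formula to a symmetric one by adjoining the scalars, together with a short derivation of the latter which needs no bound on operator norms.

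Section~\ref{sec:prelim} contains the definitions and the integration by parts. Section~\ref{sec:cumulants} establishes the limits of all cumulants. In Section~\ref{sec:free} we evaluate the covariance and conclude the proof. Section~\ref{sec:models} checks the constants on Gaussian matrices. The only results used without proof are H\"older's inequality, for random variables and for matrices, and the basic properties of classical cumulants.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Quaternions and matrices}

Let \(\mathcal U=\{1,\mathbf i,\mathbf j,\mathbf k\}\subset\HH\). Every \(h\in\HH\) satisfies
\begin{equation}
\label{eq:units}
h=\sum_{e\in\mathcal U}\bar e\,\Re(eh),\qquad
\sum_{e\in\mathcal U}eh\bar e=4\Re h,\qquad
\sum_{e\in\mathcal U}ehe=-2\bar h,
\end{equation}
as one checks for \(h\in\mathcal U\). For \(P\in M_N(\HH)\), let \(P^*\) be the conjugate transpose, let \(\Tr P=\sum_sP_{ss}\), and put
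\[
T(P):=\Re\Tr P=\tfrac12\Tr(P+P^*).
\]
Then \(T(PQ)=T(QP)\) and \(T(P^*)=T(P)\).

Let \(\mathcal B\) consist of the matrices \(eE_{st}\), where \(e\in\mathcal U\) and the \(E_{st}\) are the matrix units. The next lemma is a form of the standard Casimir identities for the symplectic Lie algebra (compare \cite[Section~1]{L}).

\begin{lemma}
\label{lem:sums}
For \(B\in\mathcal B\) put \(H_B=B^*-B\). For every \(P\in M_N(\HH)\),
\[
\sum_{B\in\mathcal B}T(BP)H_B=P-P^*,\qquad
\sum_{B\in\mathcal B}BPH_B=4T(P)I+2P^*.
\]
\end{lemma}

\begin{proof}
The matrices \(B^*\) form an orthonormal basis for the real inner product \(T(P^*Q)\), so \(\sum_BT(BP)B^*=P\). Subtracting the adjoint of this equation gives the first identity. The second follows from (\ref{eq:units}), since
\[
\sum_BBPB^*=\sum_{s,t,e}eP_{tt}\bar e\,E_{ss}=4T(P)I,\qquad
\sum_BBPB=\sum_{s,t,e}eP_{ts}e\,E_{st}=-2P^*.\qedhere
\]
\end{proof}

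H\"older's inequality for the normalized trace \(\mathrm{tr}\) on complex matrices states that \(|\mathrm{tr}(P_1\cdots P_r)|\leq\prod_i(\mathrm{tr}|P_i|^r)^{1/r}\); see \cite[Section~IV.2]{B}. When quaternionic matrices are represented by complex matrices of size \(2N\), the functional \(T/N\) becomes \(\mathrm{tr}\). Taking \(r=2p\), with \(p\) factors equal to \(I\), we get
\begin{equation}
\label{eq:holder}
\frac{|T(P_1\cdots P_p)|}{N}\leq\prod_{i=1}^p\left(\frac{T\bigl((P_i^*P_i)^p\bigr)}{N}\right)^{1/(2p)}.
\end{equation}

\subsection{Moments and cumulants}

The cumulants \(\kappa_m\) of real random variables are determined by the recursion
\begin{equation}
\label{eq:recursion}
\E(Y_0Y_1\cdots Y_m)=\sum_{S\subseteq\{1,\ldots,m\}}\kappa_{|S|+1}\bigl(Y_0,(Y_s)_{s\in S}\bigr)\;\E\prod_{t\in\{1,\ldots,m\}\setminus S}Y_t .
\end{equation}
They are symmetric and multilinear, and they vanish if their arguments split into two independent nonempty groups. In particular, those of order at least two are unchanged by adding constants to the arguments.

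For quaternionic variables, \cite{R} defines \(\kappa_m(Q_1,\ldots,Q_m)\) by the usual M\"obius sum over partitions. The moment attached to a partition is the mean of the ordered product \(Q_1\cdots Q_m\), with an independent copy of the variables used in each block. Expanding each variable by the first identity in (\ref{eq:units}), we obtain
\begin{equation}
\label{eq:components}
\kappa_m(\Tr P_1,\ldots,\Tr P_m)=\sum_{e_1,\ldots,e_m\in\mathcal U}\bar e_1\cdots\bar e_m\;\kappa_m\bigl(T(e_1P_1),\ldots,T(e_mP_m)\bigr).
\end{equation}
The reader may take this as the definition.

\subsection{Freeness}

A \emph{family} consists, for each \(N\) in an unbounded set, of random matrices \(X_\lambda\in M_N(\HH)\), with an index set which does not depend on \(N\). A \emph{polynomial} is a noncommutative polynomial with real coefficients in symbols \(X_\lambda,X_\lambda^*\). Inside a trace it is evaluated at the matrices of size \(N\). The entries have moments of all orders, as they must for the cumulants of \(\Tr(X_\lambda^*X_\lambda)\) to exist.

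\begin{definition}
A family has a \emph{second-order limit distribution} if, for all polynomials, the limits
\[
\phi_1(a)=\lim_{N\to\infty}\frac1N\E\Tr a,\qquad
\phi_2(a,b)=\lim_{N\to\infty}\kappa_2(\Tr a,\Tr b)
\]
exist and \(\kappa_m(\Tr a_1,\ldots,\Tr a_m)\to0\) for \(m\geq3\). We then write \(\tau=\Re\phi_1\).

A family is \emph{symplectically invariant} if \((UX_\lambda U^*)_\lambda\) has the same joint law as \((X_\lambda)_\lambda\) for every \(U\in M_N(\HH)\) with \(UU^*=I\).
\end{definition}

For an invariant family, taking \(U\) scalar shows that \(\E\Tr a\) commutes with all unit quaternions. It is therefore real, and \(\phi_1=\tau\).

Now consider several families, labelled by \emph{colours} \(c\), each with a second-order limit distribution. Let \(A_c\) be the algebra of polynomials in the family of colour \(c\), and \(A\) the algebra of polynomials in all the families.

\begin{definition}
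A \emph{word} of length \(p\) is a product \(w=x_1\cdots x_p\), given with its factorization, in which each \emph{letter} \(x_i\) has an assigned colour \(c\) and belongs to \(A_c\). The empty word is \(1\). The \emph{rotations} of \(w\) are
\[
w_k=x_{k+1}\cdots x_px_1\cdots x_k,\qquad w_0=w_p=w.
\]
A word is \emph{centred} if \(\tau(x_i)=0\) for all \(i\), and \emph{alternating} if consecutive letters have different colours. A nonempty word is \emph{reduced} if it is centred and all its rotations are alternating. In particular, a single centred letter is reduced.
\end{definition}

\begin{definition}[\cite{R}]
\label{def:free}
Symplectically invariant families are \emph{asymptotically quaternionic second-order free} if their union has a second-order limit distribution and the following hold.
\begin{enumerate}
\item \(\phi_1(w)=0\) for every nonempty centred alternating word \(w\).
\item \(\phi_2(w,v)=0\) if \(w,v\) are reduced words of different lengths, or single centred letters of different colours.
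\item Formula (\ref{eq:main}) holds for reduced words of the same length \(p\geq2\).
\end{enumerate}
\end{definition}

The following reduction is standard in the theory of second-order freeness.

\begin{lemma}
\label{lem:reduce}
Every word of length \(p\geq1\) is a linear combination of commutators, shorter words, and reduced words of length \(p\). Hence \(A\) is spanned by \(1\), commutators, and reduced words.
\end{lemma}

\begin{proof}
Write each letter as \((x_i-\tau(x_i))+\tau(x_i)\) and expand. This gives shorter words and one centred word of length \(p\). If the latter is not reduced, one of its rotations has two consecutive letters of the same colour, which merge into one letter. A word differs from each of its rotations by a commutator.
\end{proof}

\subsection{Integration by parts}

From now on, the families of colours \(1,\ldots,C\) are independent and symplectically invariant, and each has a second-order limit distribution. \emph{We adjoin the constant matrices \(\mathbf iI,\mathbf jI,\mathbf kI\) as a family of colour \(0\).} This family is not invariant. It is, however, independent of the others, and it has a second-order limit distribution, with \(\tau(h)=\Re h\) and \(\phi_2=0\). The algebra \(A\) includes colour \(0\).

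For a random variable \(Y\) write \(Y^\circ=Y-\E Y\), and for \(a\in A\) put
\[
\tau_N(a)=\frac1N\E T(a),\qquad Z(a)=T(a)^\circ .
\]
Both vanish on commutators, so they are unchanged by rotating a word. Note that every reduced word of length at least two has a rotation whose first letter is not of colour \(0\).

Let \(w=x_1\cdots x_p\) be reduced, with \(p\geq2\) and \(x_1\) of colour \(c\neq0\). For \(1\leq j<p\), split \(w\) into \(l_j=x_1\cdots x_j\) and \(r_j=x_{j+1}\cdots x_p\). Let \(\epsilon_j\) be \(1\) if \(x_{j+1}\) has colour \(c\), \(-1\) if \(x_j\) has colour \(c\), and \(0\) otherwise. Define
\[
R=\frac1{2N+1}\sum_{j=1}^{p-1}\epsilon_j\bigl(2T(l_j)T(r_j)+T(l_j^*r_j)\bigr),
\]
and, for any word \(v=y_1\cdots y_q\),
\[
Dv=\sum_{j:\ y_j\text{ has colour }c}(v_{j-1}-v_j).
\]

\begin{proposition}
\label{prop:parts}
For such a word \(w\) we have \(\E T(w)=-\E R\), and for all words \(a_1,\ldots,a_m\),
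\begin{equation}
\label{eq:parts}
\E\Bigl[\bigl(Z(w)+R^\circ\bigr)\prod_{s=1}^mZ(a_s)\Bigr]
=\sum_{s=1}^m\E\Bigl[\frac{T\bigl((w^*-w)Da_s\bigr)}{4N+2}\prod_{t\neq s}Z(a_t)\Bigr].
\end{equation}
\end{proposition}

\begin{proof}
Let \(H^*=-H\). Conjugate the matrices of colour \(c\) by \(\exp(\theta H)\), \(\theta\in\mathbb R\), leave the others fixed, and let \(\partial_H\) denote the derivative at \(\theta=0\). By invariance and independence, the joint law does not depend on \(\theta\). Thus \(\E\,\partial_H\Phi=0\) for every polynomial function \(\Phi\) of the real coordinates of the matrices. We may differentiate under the expectation because the derivative is bounded by a polynomial in the Hilbert--Schmidt norms of the matrices, which do not depend on \(\theta\).

A letter \(x\) satisfies \(\partial_Hx=Hx-xH\) if it has colour \(c\), and \(\partial_Hx=0\) otherwise. Hence \(\partial_HT(v)=T(H\,Dv)\) for any word \(v\). Since \(x_1\) has colour \(c\) and \(x_p\) does not, we also have \(\partial_Hw=Hw+\sum_j\epsilon_jl_jHr_j\). The two identities of Lemma~\ref{lem:sums} now give
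\begin{align*}
\sum_BT(Bw)\,\partial_{H_B}Z(a_s)&=T\bigl((w-w^*)Da_s\bigr),\\
\sum_B\partial_{H_B}T(Bw)&=(4N+2)\bigl(T(w)+R\bigr).
\end{align*}
Apply the product rule to
\[
\sum_B\E\,\partial_{H_B}\Bigl(T(Bw)\prod_{s=1}^mZ(a_s)\Bigr)=0 .
\]
The result is (\ref{eq:parts}) with \(T(w)+R\) in place of \(Z(w)+R^\circ\). Its case \(m=0\) says that \(T(w)+R\) has mean zero, so these two variables are equal.
\end{proof}

\section{Cumulants}
\label{sec:cumulants}

For real random variables depending on \(N\), we write \(Y=O(N^k)\) if \(N^{-k}Y\) is bounded in \(L^n\) for each finite \(n\), and \(Y=o(1)\) if \(Y\to0\) in each such \(L^n\). By H\"older's inequality these estimates multiply in the usual way.

\begin{proposition}
\label{prop:bounds}
For every \(a\in A\), the limit \(\tau(a)=\lim\tau_N(a)\) exists and \(Z(a)=O(1)\). For \(w\) as in Proposition~\ref{prop:parts},
\begin{equation}
\label{eq:first}
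\tau(w)=-\sum_{j=1}^{p-1}\epsilon_j\tau(l_j)\tau(r_j).
\end{equation}
\end{proposition}

\begin{proof}
For a single letter \(x\) we have \(T(x)=\frac12\Tr(x+x^*)\). By hypothesis, \(\tau_N(x)\) converges and each cumulant of \(Z(x)\) is bounded. Each moment of \(Z(x)\) is then bounded, so \(Z(x)=O(1)\) and \(T(x)=O(N)\). Applying this to the letters \((x_i^*x_i)^p\) in (\ref{eq:holder}) gives the rough bound
\begin{equation}
\label{eq:rough}
T(a)=O(N)\qquad\text{for all }a\in A.
\end{equation}

We now use induction on the length of a word. By Lemma~\ref{lem:reduce} and a rotation, it suffices to treat \(w\) as in Proposition~\ref{prop:parts}, assuming the result for the shorter words \(l_j\) and \(r_j\). Substitute \(T=N\tau_N+Z\) in the definition of \(R\). Using (\ref{eq:rough}) for \(l_j^*r_j\), we find
\begin{align}
\frac1N\E R&=\sum_j\epsilon_j\tau_N(l_j)\tau_N(r_j)+O(N^{-1}),\notag\\
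R^\circ&=\sum_j\epsilon_j\Bigl(\tau_N(l_j)Z(r_j)+\tau_N(r_j)Z(l_j)+\frac{Z(l_j^*r_j)}{2N}\Bigr)+O(N^{-1}).\label{eq:R}
\end{align}
The first line shows that \(\tau_N(w)=-\E R/N\) converges to the value (\ref{eq:first}). The second, with (\ref{eq:rough}), shows that \(R^\circ=O(1)\).

Fix \(n\geq1\) and let \(z=\|Z(w)\|_{L^{2n}}\), which is finite for each \(N\). In (\ref{eq:parts}) take \(m=2n-1\) and every \(a_s=w\). H\"older's inequality gives
\[
z^{2n}\leq\|R^\circ\|_{L^{2n}}\,z^{2n-1}+\frac{2n-1}{4N+2}\bigl\|T\bigl((w^*-w)Dw\bigr)\bigr\|_{L^n}\,z^{2n-2}.
\]
Both coefficients are bounded in \(N\), the second by (\ref{eq:rough}). Thus \(z^2\leq K(z+1)\) with \(K\) independent of \(N\), and \(z\) is bounded.
\end{proof}

The functional \(\tau\) inherits the identities \(\tau(ab)=\tau(ba)\) and \(\tau(a^*)=\tau(a)\) from \(T\).

\begin{corollary}
\label{cor:free}
The algebras \(A_0,\ldots,A_C\) are free with respect to \(\tau\). That is, \(\tau(w)=0\) for every nonempty centred alternating word \(w=x_1\cdots x_p\).
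\end{corollary}

\begin{proof}
We use induction on \(p\), the case \(p=1\) being trivial. If \(p\geq2\) and \(w\) is reduced, rotate it and apply (\ref{eq:first}). Otherwise \(p\geq3\), and \(x_p\) and \(x_1\) have the same colour. With the centred letter \(y=x_px_1-\tau(x_px_1)\),
\[
\tau(w)=\tau(yx_2\cdots x_{p-1})+\tau(x_px_1)\tau(x_2\cdots x_{p-1})=0.\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:gauss}
For all elements of \(A\), the limit \(\sigma(a,b)=\lim\kappa_2(T(a),T(b))\) exists, and \(\kappa_m(T(a_1),\ldots,T(a_m))\to0\) for \(m\geq3\). For \(w\) as in Proposition~\ref{prop:parts} and any word \(v\),
\begin{equation}
\label{eq:sigma}
\sigma(w,v)=\tfrac14\tau\bigl((w^*-w)Dv\bigr).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:reduce} we may assume that all arguments are reduced words. Suppose first that they are all single letters. If they have the same colour, the assertion holds by hypothesis. If they do not, the cumulant is zero by independence.

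In the remaining case, symmetry and a rotation allow us to take the first argument to be a word \(w\) as in Proposition~\ref{prop:parts}. In (\ref{eq:R}), every \(Z\) is now known to be \(O(1)\), while \(\tau_N(l_j)\) and \(\tau_N(r_j)\) tend to zero by Corollary~\ref{cor:free}. Hence \(R^\circ=o(1)\). Also \(T(a)/N=\tau(a)+o(1)\) for all \(a\in A\). So (\ref{eq:parts}) becomes
\[
\E\Bigl[Z(w)\prod_{s=1}^mZ(a_s)\Bigr]=\sum_{s=1}^m\tfrac14\tau\bigl((w^*-w)Da_s\bigr)\,\E\prod_{t\neq s}Z(a_t)+o(1).
\]
The case \(m=1\) is (\ref{eq:sigma}).

For \(m\geq2\), compare this with (\ref{eq:recursion}) for \(Y_0=Z(w)\) and \(Y_s=Z(a_s)\), recalling that all moments are bounded. The term \(S=\emptyset\) is zero, and the terms with \(|S|=1\) give the displayed sum up to \(o(1)\). Thus the sum of the terms with \(|S|\geq2\) tends to zero. By induction on \(m\), each term with \(2\leq|S|<m\) tends to zero. So does the one remaining term, \(\kappa_{m+1}(Y_0,\ldots,Y_m)\).
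\end{proof}

\begin{corollary}
\label{cor:limit}
The union of the families has a second-order limit distribution, and
\begin{equation}
\label{eq:phi}
\phi_2(a,b)=\sum_{e,f\in\mathcal U}\bar e\bar f\,\sigma(ea,fb).
\end{equation}
\end{corollary}

\begin{proof}
Since \(ea\in A\) for \(e\in\mathcal U\) and \(a\in A\), Propositions~\ref{prop:bounds} and~\ref{prop:gauss} apply to each term of (\ref{eq:components}).
\end{proof}

\section{Second-Order Freeness}
\label{sec:free}

It remains to evaluate (\ref{eq:sigma}) and (\ref{eq:phi}). We begin with a standard consequence of freeness (see \cite[Lecture~5]{NS}). Here and below, \(v_k^*\) means \((v_k)^*\).

\begin{lemma}
\label{lem:pair}
Let \(w=x_1\cdots x_p\) and \(v=y_1\cdots y_q\) be reduced. If \(p\neq q\), then \(\tau(wv_k)=\tau(wv_k^*)=0\). If \(p=q\), then
\begin{equation}
\label{eq:pair}
\tau(wv_k)=\prod_{i=1}^p\tau(x_iy_{k+1-i}),\qquad
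\tau(wv_k^*)=\prod_{i=1}^p\tau(x_iy_{k+i}^*),
\end{equation}
and any factor which pairs letters of different colours is zero.
\end{lemma}

\begin{proof}
For any two nonempty centred alternating words, Corollary~\ref{cor:free} gives
\[
\tau(x_1\cdots x_p\,y_1\cdots y_q)=\tau(x_py_1)\,\tau(x_1\cdots x_{p-1}\,y_2\cdots y_q).
\]
Indeed, if \(x_p\) and \(y_1\) have different colours, then the left side and \(\tau(x_py_1)\) both vanish. If they have the same colour, the difference of the two sides is \(\tau\) of a centred alternating word containing the letter \(x_py_1-\tau(x_py_1)\).

Repeat this step until one word is exhausted. What is left is \(1\) if \(p=q\), and a nonempty centred alternating word otherwise. Applying this with \(v_k\) and \(v_k^*\) in place of \(v\) proves the lemma.
\end{proof}

\begin{proposition}
\label{prop:spokes}
Let \(w=x_1\cdots x_p\) and \(v=y_1\cdots y_q\) be reduced words in the colours \(0,\ldots,C\), not both of length one. Then
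\begin{equation}
\label{eq:spokes}
\sigma(w,v)=\frac14\sum_{k=0}^{q-1}\bigl(\tau(wv_k)+\tau(wv_k^*)\bigr).
\end{equation}
In particular, \(\sigma(w,v)=0\) if \(p\neq q\).
\end{proposition}

\begin{proof}
Suppose \(p\geq2\). By Lemma~\ref{lem:pair}, rotating \(w\) only permutes the terms on the right, so we may assume that \(x_1\) has colour \(c\neq0\). Since \(\tau(w^*v_k)=\tau(wv_k^*)\), formula (\ref{eq:sigma}) reads
\[
4\sigma(w,v)=\sum_{j:\ y_j\text{ has colour }c}\bigl(\tau(wv_{j-1}^*)+\tau(wv_j)-\tau(wv_j^*)-\tau(wv_{j-1})\bigr).
\]
If \(p\neq q\), all terms here and in (\ref{eq:spokes}) vanish. If \(p=q\), the four terms pair \(x_1\) with \(y_j^*\), \(y_j\), \(y_{j+1}^*\) and \(y_{j-1}\) respectively. The last two vanish, because the neighbours of \(y_j\) do not have colour \(c\). The first two vanish for every \(j\) omitted from the sum, so we may sum them over all \(j\). This gives (\ref{eq:spokes}).

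If \(p=1<q\), then \(\sigma(w,v)=\sigma(v,w)=0\) by the case just treated, and the right side of (\ref{eq:spokes}) is zero too.
\end{proof}

\begin{proposition}
\label{prop:quaternion}
Let \(w\) and \(v\) be reduced words in the colours \(1,\ldots,C\), not both of length one. Then
\[
\phi_2(w,v)=\sigma(w,v)+\tfrac34\tau(wv)-\tfrac34\tau(wv^*).
\]
\end{proposition}

\begin{proof}
Let \(e,f\in\{\mathbf i,\mathbf j,\mathbf k\}\). These are centred letters of colour \(0\), so \(ew\) and \(fv\) are reduced words, each with exactly one letter of that colour. Apply Proposition~\ref{prop:spokes}. By Lemma~\ref{lem:pair}, a nonzero term must pair every letter with one of the same colour. Hence \(\sigma(ew,v)=\sigma(w,fv)=0\). In \(\sigma(ew,fv)\), only the two terms \(\tau(ew\,vf)\) and \(\tau(ew\,v^*\bar f)\) can survive, and the same lemma gives
\[
\sigma(ew,fv)=\tfrac14\bigl(\Re(ef)\,\tau(wv)+\Re(e\bar f)\,\tau(wv^*)\bigr)
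=\tfrac14\delta_{ef}\bigl(\tau(wv^*)-\tau(wv)\bigr).
\]
Substitute in (\ref{eq:phi}), and use \(\bar e\bar e=-1\) for each of the three imaginary units.
\end{proof}

\begin{theorem}[Redelmeier]
\label{thm:main}
Independent symplectically invariant families of random quaternionic matrices, each with a second-order limit distribution, are asymptotically quaternionic second-order free.
\end{theorem}

\begin{proof}
The union of the families of colours \(1,\ldots,C\) has a second-order limit distribution by Corollary~\ref{cor:limit}. It is invariant, so \(\phi_1=\tau\) on its polynomials, and Corollary~\ref{cor:free} gives condition~1 of Definition~\ref{def:free}.

For single letters of different colours, \(\phi_2\) vanishes by independence. For reduced words which are not both single letters, Propositions~\ref{prop:spokes} and~\ref{prop:quaternion} give
\[
\phi_2(w,v)=\tau(wv)+\frac14\sum_{k=1}^{q-1}\tau(wv_k)-\frac12\tau(wv^*)+\frac14\sum_{k=1}^{q-1}\tau(wv_k^*).
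\]
By Lemma~\ref{lem:pair} this is zero if \(p\neq q\), which completes condition~2. If \(p=q\), insert (\ref{eq:pair}) and replace \(k\) by \(p-k\) in the first sum. The result is (\ref{eq:main}).
\end{proof}

\begin{remark}
The theorem also covers letters centred exactly at each \(N\). The matrices \(x-\tau_N(x)I\) may be added to the family to which \(x\) belongs. This preserves the hypotheses, because the coefficients \(\tau_N(x)\) are real, deterministic and convergent.
\end{remark}

\section{Specific matrix models}
\label{sec:models}

The hypotheses of Theorem~\ref{thm:main} are verified for Ginibre, GSE, Wishart and Haar-distributed matrices in \cite[Section~5]{R}. We add one exact computation, which is not needed for the proof, as a check on the constants.

\begin{example}
Let \(X\) and \(Y\) be independent GSE matrices, each distributed as \((8N)^{-1/2}\sum_{B\in\mathcal B}\xi_B(B+B^*)\), where the \(\xi_B\) are independent standard real Gaussians. The sums in the proof of Lemma~\ref{lem:sums} give \(\E(XPX)=(2T(P)I-P^*)/(2N)\) for constant \(P\). The trace \(\Tr(XY)\) has mean zero, and integrating first over \(X\) yields
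\begin{align*}
\E\bigl[(\Tr XY)^2\bigr]&=\sum_{s,t}\E\,(XYE_{st}XY)_{st}
=\frac1{2N}\,\E\Bigl[2\sum_{s,t}(\Re Y_{ts})Y_{st}-\Tr Y^2\Bigr]\\
&=\frac1{2N}\Bigl(\frac{N+1}2-\frac{2N-1}2\Bigr)=-\frac14+\frac1{2N}.
\end{align*}
This agrees with Propositions~\ref{prop:spokes} and~\ref{prop:quaternion}, according to which the real part of the trace contributes \(\frac12\) in the limit, and the imaginary part contributes \(-\frac34\).

The example also shows why the letters in (\ref{eq:main}) must have real coefficients. Replacing \(X\) by \(\mathbf iX\) in the first trace changes the limit to \(-\mathbf i/4\), whereas the right side of (\ref{eq:main}) is always real. Polynomials with quaternion coefficients are nevertheless elements of \(A\), so Corollary~\ref{cor:limit} applies to them.
\end{example}

\end{document}
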